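\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\newcommand{\GG}{\mathbf G}

\title[Automorphisms with poly-Engel fixed points]{On groups with automorphisms\\ whose fixed points are poly-Engel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an elementary abelian $q$-group $A$ act coprimely on a finite group $G$. We show that if the centralizers of the nontrivial elements of $A$ lie in a product of Engel and Burnside varieties, and $A$ is large enough, then $G$ satisfies a law. More precisely, we prove the following theorems.

Let $|A|=q^{2h+1}$, and suppose that each $C_G(a)$, $a\in A^{\#}$, has a normal series of length $h$ whose factors are $n$-Engel or of exponent dividing $n$. Then $G$ has a series of $\{h,n,q\}$-bounded length whose factors are abelian or of $\{h,n,q\}$-bounded exponent (Theorem A4).

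Let $|A|=q^3$, and suppose that each $\gamma_c(C_G(a))$, $a\in A^{\#}$, has exponent dividing $n$. Then $\gamma_k(G)$ has $\{c,n,q\}$-bounded exponent for some $\{c,q\}$-bounded $k$ (Theorem A5).
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime and let $A$ be an elementary abelian $q$-group acting coprimely on a finite group $G$, so that $q$ does not divide $|G|$. Write $A^{\#}=A\setminus\{1\}$. When $A$ is noncyclic the centralizers $C_G(a)$, $a\in A^{\#}$, generate $G$, and one may ask which of their properties survive in $G$. The Lie methods that came out of the restricted Burnside problem have answered this for several properties. The first theorem below is due to Khukhro and Shumyatsky \cite{KS99}, and the second to Acciarri, Shumyatsky and da Silveira \cite{ASS}, whose labels we keep.
\medskip

{\bf Theorem A1.} {\it If $|A|=q^2$ and every $C_G(a)$, $a\in A^{\#}$, has exponent dividing $n$, then $G$ has $\{n,q\}$-bounded exponent.}
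\medskip

{\bf Theorem A3.} {\it If $|A|=q^3$ and every $C_G(a)$, $a\in A^{\#}$, is an $n$-Engel group, then $G$ is $k$-Engel, where $k$ is $\{n,q\}$-bounded.}
\medskip

A number is called $\{a,b,\dots\}$-bounded if it has an upper bound depending only on $a,b,\dots$. We write $[y,{}_nx]$ for the left-normed commutator $[y,x,\dots,x]$ with $n$ entries $x$. The $n$-Engel groups are those satisfying the law $[y,{}_nx]=1$.

Both theorems are instances of one question: {\it if all the $C_G(a)$ satisfy a given law, must $G$ satisfy a law depending only on that law and on $A$?} For $|A|=q^2$ the answer is no. Indeed, let $p\equiv1\pmod q$ be a prime. A diagonal matrix listing the $q$th roots of unity and a cyclic permutation matrix generate a subgroup $A$ of order $q^2$ in $PGL_q(\mathbb Z_p)$. It acts on the first congruence subgroup of $SL_q(\mathbb Z_p)$ with abelian centralizers, and that subgroup contains a nonabelian free group.

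For larger $A$ the question has been treated one law at a time. With $|A|=q^3$ the answer is positive for nilpotent centralizers \cite{Sh01}, for centralizers whose derived group has given exponent \cite{GS}, and for positive laws \cite{Sh04}. Acciarri and Shumyatsky \cite{AS1} bounded the exponent of $\gamma_c(G)$ in terms of that of the $\gamma_c(C_G(a))$ when $A$ has rank $c+1$. They did the same for the $d$th derived group when the rank is $2^d+1$, and obtained nilpotent analogues in \cite{AS2}. For recent work on Engel conditions and cyclic groups of automorphisms see \cite{MS}. As far as we know, none of the earlier results covers centralizers that are Engel-by-Engel, or in which soluble sections and sections of finite exponent alternate several times. Our main result covers all such cases at once.
\medskip

{\bf Theorem A4.} {\it Let $q$ be a prime, $h$ and $n$ positive integers, and $A$ an elementary abelian group of order $q^{2h+1}$ acting coprimely on a finite group $G$. Suppose that for each $a\in A^{\#}$ the group $C_G(a)$ has a normal series of length $h$ in which every factor is $n$-Engel or has exponent dividing $n$. Then there are $\{h,n,q\}$-bounded numbers $k$ and $e$ such that $G$ has a characteristic series of length $k$ in which every factor is abelian or has exponent dividing $e$. In particular, $G$ satisfies a nontrivial law depending only on $h$, $n$ and $q$.}
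\medskip

Thus the question has a positive answer for every law that confines finite groups to a product of Engel, nilpotent and Burnside varieties. The rank required is linear in the number of factors and does not depend on $n$. The profinite counterpart is as follows. Automorphisms of profinite groups are taken to be continuous, and the action is coprime if $G$ is a pro-$q'$ group.
\medskip

{\bf Theorem B4.} {\it Let $A$ be an elementary abelian $q$-group of order at least $q^{2h+1}$ acting coprimely on a profinite group $G$. Suppose that for each $a\in A^{\#}$ the group $C_G(a)$ has a closed normal series of length $h$ in which every factor is torsion or satisfies an Engel law. Then $G$ has a finite closed characteristic series in which every factor is abelian or locally finite of finite exponent. In particular, $G$ is elementary amenable as an abstract group.}
\medskip

In one case the same method reaches rank $3$, which is best possible by the example above. It removes the dependence of the rank on $c$ in the result of \cite{AS1}, at the price of passing to a later term of the lower central series.
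\medskip

{\bf Theorem A5.} {\it Let $A$ be an elementary abelian group of order $q^3$ acting coprimely on a finite group $G$. Suppose that $\gamma_c(C_G(a))$ has exponent dividing $n$ for each $a\in A^{\#}$. Then there is a $\{c,q\}$-bounded number $k$ such that $\gamma_k(G)$ has $\{c,n,q\}$-bounded exponent.}
\medskip

The general question is not settled here. We do not know whether the finite groups satisfying an arbitrary law have series of the above kind, nor whether rank $3$ suffices in Theorem A4 for every $h$.

The usual proofs in this subject show that an associated Lie algebra is nilpotent. Under our hypotheses this is false, so we build normal subgroups of $G$ from the bottom up. The main step, Proposition \ref{engel}, shows that suitable Engel elements of the centralizers generate a locally nilpotent normal subgroup of an ultraproduct. The idea of comparing the radicals of different centralizers is borrowed from the theory of signalizer functors \cite{Gol}. A Lie-theoretic result, Proposition \ref{lie}, then converts this local information into bounds independent of the number of generators.

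Two standard facts on coprime action are used without comment. Centralizers of subgroups of $A$ in an $A$-invariant quotient are the images of the corresponding centralizers. The subgroups $C_G(B)$ with $|A:B|=q$ generate $G$, and if $G$ is nilpotent then $G$ is their product in any order.

\section{About graded Lie algebras}

Throughout the paper $V=\operatorname{Hom}(A,\mathbb C^*)$ is written additively and regarded as a vector space over $\mathbb F_q$. Its subspaces of dimension $1$ and $2$ are called lines and planes, and $\ell_1,\dots,\ell_s$ is the list of all lines. For a subspace $W\leq V$ we denote by $W^\perp$ its annihilator in $A$.

An action of $A$ on a complex Lie algebra $L$ is the same thing as a grading $L=\bigoplus_{v\in V}L_v$. We put $L_W=\bigoplus_{v\in W}L_v=C_L(W^\perp)$. In this section an element is homogeneous if it lies in some $L_v$. For subspaces $X,Y$ of $L$ we write $[Y,{}_mX]$ for the span of the commutators $[y,x_1,\dots,x_m]$ with $y\in Y$ and $x_i\in X$.

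We need two known theorems. The first combines results of Zelmanov \cite{Z17} and of Bahturin and Zaicev \cite{BZ}, and is a special case of \cite[Corollary 2.5]{ASS}. The second is from \cite{Z88}.

\begin{theorem}\label{zbz}
Let $A$ act on a complex Lie algebra $L$ so that $C_L(A)$ satisfies a polynomial identity $f\equiv0$. Suppose that $L$ is generated by an $A$-invariant set of $m$ elements, all commutators in which are ad-nilpotent of index at most $n$. Then $L$ is nilpotent of $\{|A|,f,m,n\}$-bounded class.
\end{theorem}

\begin{theorem}\label{global}
An $n$-Engel Lie algebra over a field of characteristic $0$ is nilpotent.
\end{theorem}

\begin{lemma}\label{short}
Let $L$ be a $V$-graded complex Lie algebra such that $[L,{}_mL_\ell]=0$ for every line $\ell$. Then $L$ is nilpotent.
\end{lemma}

\begin{proof}
Let $x,y\in L$. Their homogeneous components, multiplied by all $q$th roots of unity, form an $A$-invariant set of at most $2q|A|$ elements. Every commutator in these elements is homogeneous, and so is ad-nilpotent of index at most $m$. Also $L_0$ is nilpotent of class at most $m$. By Theorem \ref{zbz} the class of $\langle x,y\rangle$ is bounded independently of $x$ and $y$. Now apply Theorem \ref{global}.
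\end{proof}

Denote by $L[m]$ the subalgebra generated by the subspaces $[L,{}_mL_\ell]$, where $\ell$ runs over all lines. It is graded, but need not be an ideal. The next lemma is in the spirit of \cite{KS95}, where cyclic gradings are considered.

\begin{lemma}\label{relative}
For every $V$-graded complex Lie algebra $L$ and every $m\geq1$, the subalgebra $L[m]$ contains a term of the lower central series of $L$.
\end{lemma}

\begin{proof}
Fix a line $\ell$. Put $P_j=[L,{}_jL_\ell]$ and let $S_j$ be the subalgebra generated by $P_j$. These subspaces are $L_\ell$-invariant and decrease as $j$ grows. We claim that
\begin{equation}\label{almost}
[S_{3j},L]\subseteq S_j.
\end{equation}
Let $u\in P_j$, $y\in L$ and $x_1,\dots,x_{2j}\in L_\ell$. By repeated use of the identity $[u,x,y]=[u,y,x]-[u,[y,x]]$, the element $[u,x_1,\dots,x_{2j},y]$ is a linear combination of commutators
$$[u,[y,x_{i_1},\dots,x_{i_r}],x_{i_{r+1}},\dots,x_{i_{2j}}].$$
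If $r\geq j$, the first two entries of such a commutator lie in $P_j$, so it lies in $S_j$. If $r<j$, it lies in $P_j$ because of its last $j$ entries. Hence $[P_{3j},L]\subseteq S_j$. Since $\operatorname{ad}y$ is a derivation and $P_{3j}\subseteq S_j$, this gives (\ref{almost}).

Set $t=(m-1)s$ and $m'=3^tm$. Let $u\in P_{m'}$ and let $y_1,\dots,y_j$ be homogeneous. We show by induction on $j$ that $[u,y_1,\dots,y_j]\in L[m]$. For $j\leq t$ this follows from (\ref{almost}). If $j>t$, then $m$ of the $y_i$ lie in $L_{\ell'}$ for the same line $\ell'$. Interchanging two adjacent $y_i$ alters our commutator by one of the same form with $j-1$ homogeneous entries after $u$. So we may move those $m$ entries to the end, and then the commutator lies in $[L,{}_mL_{\ell'}]$.

Thus $L[m]$ contains the graded ideal $I$ generated by all the subspaces $[L,{}_{m'}L_\ell]$. By Lemma \ref{short} the algebra $L/I$ is nilpotent.
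\end{proof}

Fix $c\geq2$. For a Lie algebra $K$ put $\rho_0(K)=K$ and $\rho_{j+1}(K)=\gamma_c(\rho_j(K))$. These are ideals of $K$, and they increase with $K$. Keeping track of the subspaces of $V$ that support given commutators, as we do next, goes back to the special subgroups of \cite{GS,AS1}.

\begin{proposition}\label{lie}
Let $L$ be a $V$-graded complex Lie algebra such that $\rho_h(L_W)=0$ whenever $\dim W\leq2h$. Then $L$ is soluble.
\end{proposition}

\begin{proof}
Let $m$ be $c$ times the number of subspaces of $V$. Put $M_0=L$ and $M_{j+1}=M_j[m]$. By Lemma \ref{relative} it is enough to prove that $M_h=0$. Consider the statement
\begin{equation}\label{dim}
M_j\cap L_\ell\subseteq\sum_{W\geq\ell,\ \dim W\leq2j+1}\bigl(\rho_j(L_W)\cap L_\ell\bigr)\quad\text{for every line }\ell.
\end{equation}
It holds for $j=0$. Assume it for some $j$.

The algebra $M_{j+1}$ is generated by commutators $[y,x_1,\dots,x_m]$ in which $y\in L_v$ for some $v$ and the $x_i$ lie in $M_j\cap L_\ell$ for some line $\ell$. Expand each $x_i$ into homogeneous elements of the summands in (\ref{dim}). In each of the resulting commutators at least $c$ entries lie in $\rho_j(L_W)$ for the same $W$. Put $W'=W+\langle v\rangle$. All entries lie in $L_{W'}$, and at least $c$ of them lie in its ideal $\rho_j(L_{W'})$. So the commutator lies in $\rho_{j+1}(L_{W'})$.

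Therefore $M_{j+1}$ is contained in the subalgebra generated by the homogeneous elements $g$ of the algebras $\rho_{j+1}(L_{W'})$ with $\dim W'\leq2j+2$. For $j=h-1$ this says that $M_h=0$.

In general, that subalgebra is spanned by such elements $g$ and by commutators $[u,g]$ with $u$ homogeneous. If the degree of $[u,g]$ lies in a line $\ell'$, then the degree of $u$ lies in $W'+\ell'$, and hence $[u,g]\in\rho_{j+1}(L_{W'+\ell'})$. The element $g$ also lies in this algebra. As $\dim(W'+\ell')\leq2j+3$, we obtain (\ref{dim}) for $j+1$.
\end{proof}

\section{On finite nilpotent groups}

For any group $G$ acted on by $A$ we put $G_W=C_G(W^\perp)$. Then $G_W$ is $A$-invariant and increases with $W$. If $W$ is a proper subspace of $V$, then $G_W\leq C_G(a)$ for some $a\in A^{\#}$. An element of $G$ will be called {\it homogeneous} if it lies in $G_\ell$ for some line $\ell$. Any two homogeneous elements lie in $G_\Pi$ for some plane $\Pi$.

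We use freely the solution of the restricted Burnside problem \cite{Z90,Z91}. We also use its companion, noted by Zelmanov, that a finite $m$-generated $n$-Engel group is nilpotent of $\{m,n\}$-bounded class (see \cite[Section 4]{ASS}). The next two theorems are due to Burns and Medvedev \cite{BM} and to Mann \cite{Mann}, respectively.

\begin{theorem}\label{bm}
There are $n$-bounded numbers $c\geq2$ and $e$ such that $\gamma_c(H)$ has exponent dividing $e$ for every finite $n$-Engel group $H$.
\end{theorem}

\begin{theorem}\label{mann}
If $H$ is finite and $H/Z(H)$ has exponent $n$, then $H'$ has $n$-bounded exponent.
\end{theorem}

\begin{lemma}\label{exp}
Let $H$ be a finite group having a normal series of length $t$ whose factors are abelian or of exponent dividing $e$. Suppose that $H$ is generated by a normal subset $Z$ such that $z^e=[g,z]^e=1$ for all $z\in Z$ and $g\in H$. Then $H$ has $\{t,e\}$-bounded exponent.
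\end{lemma}

\begin{proof}
Let $K$ be the last nontrivial term of the series. By induction on $t$, the exponent of $H/K$ is bounded, so we may assume that $K$ is abelian. Then $[K,H]$ has exponent dividing $e$, since it is generated by the elements $[k,z]$ with $k\in K$ and $z\in Z$. Factoring it out, we may assume that $K$ is central. Now $H'$ has bounded exponent by Theorem \ref{mann}, and $H/H'$ has exponent dividing $e$.
\end{proof}

We shall need a substitute for the projection onto the fixed points of a module. Let $B\leq A$ act on a finite nilpotent $q'$-group $H$. Fix an ordering of $B$, and for $y\in H$ let $\sigma(y)$ be the unique $|B|$th root of $\prod_{b\in B}y^b$.

\begin{lemma}\label{pi}
If $\langle y^B\rangle$ has class at most $d$, then $\sigma^d(y)=\sigma^{d+1}(y)=\cdots$. Denote this element by $\pi_B(y)$. Then:
\begin{enumerate}
\item $\pi_B(y)\in\langle y^B\rangle\cap C_H(B)$, and $\pi_B$ is the identity on $C_H(B)$;
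\item $\pi_B$ commutes with $B$-equivariant homomorphisms, and in particular with conjugation by elements of $C_H(B)$;
\item $\pi_B(yz)=\pi_B(y)\pi_B(z)$ whenever $z\in Z(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\sigma$ preserves $K=\langle y^B\rangle$, is the identity on $C_H(B)$, and has properties (2) and (3). So it is enough to show that if $x\in K$ is fixed by $B$ modulo $\gamma_i(K)$, then $\sigma(x)$ is fixed modulo $\gamma_{i+1}(K)$.

Work modulo $\gamma_{i+1}(K)$. The elements $w_b=x^{-1}x^b$ are central, and $w_b^{\,b'}=w_{b'}^{-1}w_{bb'}$. We have $\sigma(x)=xw$, where $w$ is the $|B|$th root of $\prod_bw_b$. Then $w^{b'}=w_{b'}^{-1}w$, whence $(xw)^{b'}=xw$.
\end{proof}

The following lemma is an equivariant form of the classical argument that bounds the commutator width of a nilpotent group (see \cite[Section 1.2]{Seg}).

\begin{lemma}\label{width}
Let $A$ act on a finite nilpotent $q'$-group $H=\langle x_1,\dots,x_m\rangle$, let $B\leq A$, and write $\pi=\pi_B$. Every $z\in C_H(B)$ can be written as
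$$z=\prod_{j=1}^m\pi(x_j^{k_j})\ \prod_{j=1}^m\prod_{t=1}^s\pi([u_{jt},x_j]),$$
where the $k_j$ are integers and $u_{jt}\in H_{\ell_t}$.
\end{lemma}

\begin{proof}
Write $\gamma_i=\gamma_i(H)$. Modulo $\gamma_2$ we have $z\equiv\prod x_j^{k_j}$, and hence $z\equiv\prod\pi(x_j^{k_j})$. So the formula holds modulo $\gamma_2$ with all $u_{jt}=1$.

Suppose that $z\equiv w\pmod{\gamma_i}$, where $i\geq2$ and $w$ is a product of the required form. Work modulo $\gamma_{i+1}$. We have $w^{-1}z\equiv\prod_j[v_j,x_j]$ for some $v_j\in\gamma_{i-1}$. Write $v_j=\prod_tv_{jt}$ with $v_{jt}\in\gamma_{i-1}\cap H_{\ell_t}$. The elements $[v_{jt},x_j]$ are central and $w^{-1}z$ is fixed by $B$. Therefore
$$w^{-1}z\equiv\prod_{j,t}\pi([v_{jt},x_j]).$$
Moreover $[u_{jt}v_{jt},x_j]\equiv[u_{jt},x_j][v_{jt},x_j]$. By Lemma \ref{pi}(3), replacing each $u_{jt}$ by $u_{jt}v_{jt}$ makes the formula valid modulo $\gamma_{i+1}$.
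\end{proof}

\begin{lemma}\label{gen}
Let $B\leq A$ act on a finite nilpotent $q'$-group $M=\langle Y\rangle$. Then $C_M(B)$ is generated by the elements $\pi_B(y)$ and $\pi_B([g,y])$, where $y\in Y$ and $g\in M$.
\end{lemma}

\begin{proof}
Each factor $\gamma_i(M)/\gamma_{i+1}(M)$ is generated by the images of those elements $y$ and $[g,y]$ that lie in $\gamma_i(M)$. On this factor $\pi_B$ induces a homomorphism onto the subgroup of fixed points.
\end{proof}

\section{On ultraproducts}

In this section $A$ is noncyclic and $G_1,G_2,\dots$ are finite nilpotent $q'$-groups acted on by $A$. We make the following assumption.
\begin{itemize}
\item[$(*)$] There are numbers $t$ and $e$ such that, for all $i$ and all $a\in A^{\#}$, the group $C_{G_i}(a)$ has a characteristic series of length $t$ whose factors are abelian or of exponent dividing $e$.
\end{itemize}

Let $\GG$ be the ultraproduct of the $G_i$ with respect to a nonprincipal ultrafilter on $\mathbb N$. ``Almost all $i$'' refers to this ultrafilter. A subset of $\GG$, or of $\GG\times\GG$, is {\it internal} if it is an ultraproduct of subsets. Finite subsets are internal. If $Y$ is the ultraproduct of subsets $Y_i\subseteq G_i$, we write $\langle Y\rangle^*$ for the ultraproduct of the subgroups $\langle Y_i\rangle$. The notation $\langle Y\rangle$ is kept for the abstract subgroup generated by $Y$. The maps $\sigma$ and $\pi_B$ are defined on $\GG$ coordinatewise.

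We shall use the following facts.
\begin{itemize}
\item[(U1)] An internal set covered by an increasing sequence of internal sets is contained in one of them. This is countable saturation.
\item[(U2)] An internal $A$-invariant subgroup $K$ is the product $K_{\ell_1}\cdots K_{\ell_s}$.
\item[(U3)] If $Y$ is finite and $\langle Y\rangle$ is nilpotent, then $\langle Y\rangle^*$ is nilpotent. If $\langle Y\rangle$ is finite, then $\langle Y\rangle^*=\langle Y\rangle$.
\item[(U4)] A quotient of finite exponent of an internal subgroup by an internal normal subgroup is locally finite and locally nilpotent. This follows from the solution of the restricted Burnside problem and the nilpotency of the $G_i$.
\end{itemize}

\begin{lemma}\label{torsion}
Let $T$ be a locally finite $A$-invariant normal subgroup of $\GG$, and let $Y\subseteq T$ be an internal $A$-invariant normal subset of $\GG$. Then $\langle Y\rangle^*$ has finite exponent.
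\end{lemma}

\begin{proof}
We may assume that $Y$ is the ultraproduct of $A$-invariant normal subsets $Y_i$. Put $M_i=\langle Y_i\rangle$. Fix $a\in A^{\#}$ and write $\pi=\pi_{\langle a\rangle}$. Let $Z_i$ consist of all $\pi(y)$ and $\pi([g,y])$ with $y\in Y_i$ and $g\in M_i$. By Lemmas \ref{pi} and \ref{gen}, this is a normal generating subset of $C_{M_i}(a)$.

For $x\in T$ the group $\langle x^A\rangle$ is finite, so $\pi(x)\in T$. Hence the ultraproduct $Z$ of the $Z_i$ lies in $T$, and so does the internal set of all $[g,z]$ with $g\in\GG$ and $z\in Z$. By (U1) the elements of these two sets have bounded orders. By $(*)$ and Lemma \ref{exp}, the exponent of $C_{M_i}(a)$ is bounded independently of $i$, for almost all $i$. This holds for each $a\in A^{\#}$, so Theorem A1 applies to a subgroup of order $q^2$ of $A$.
\end{proof}

Call an $A$-invariant set $E$ of homogeneous elements of $\GG$ {\it balanced} if the following hold:
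\begin{itemize}
\item[(E1)] $E\cap\GG_\ell$ is a subgroup for every line $\ell$;
\item[(E2)] if $x\in E$ and $u$ is homogeneous, then $E$ contains every homogeneous element of $\langle x^A\cup(x^u)^A\rangle^*$.
\end{itemize}

\begin{lemma}\label{balanced}
Let $E$ be balanced. Then $\langle E\rangle$ is normal in $\GG$. If $S$ is a finite $A$-invariant subset of $E$, then $E$ contains every homogeneous element of $\langle S\rangle^*$. In particular, $\langle S\rangle^*\leq\langle E\rangle$.
\end{lemma}

\begin{proof}
By (E2) and (U2) we have $x^u\in\langle E\rangle$ for all $x\in E$ and all homogeneous $u$. Since every element of $\GG$ is a product of homogeneous elements, $\langle E\rangle$ is normal.

Let $z\in\langle S\rangle^*\cap\GG_\ell$, and apply Lemma \ref{width} coordinatewise with $B=\ell^\perp$. It expresses $z$ as a product of $|S|(s+1)$ elements of $\GG_\ell$. Each of them lies in $\langle x^A\cup(x^u)^A\rangle^*$ for some $x\in S$ and some homogeneous $u$. So $z\in E$ by (E2) and (E1). The last assertion follows from (U2).
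\end{proof}

Denote by $F(X)$ the Hirsch--Plotkin radical of a group $X$, that is, its largest locally nilpotent normal subgroup. An element $x$ is left Engel in $X$ if for each $y\in X$ there is $m$ with $[y,{}_mx]=1$. We need a theorem of Plotkin \cite[Theorem 7.34]{Rob}.

\begin{theorem}\label{plotkin}
If $X$ has a finite normal series with locally nilpotent factors, then $F(X)$ is the set of left Engel elements of $X$.
\end{theorem}

\begin{proposition}\label{engel}
Suppose that $|A|\geq q^4$. Let $E$ be the set of homogeneous elements $x\in\GG$ such that for each homogeneous $y\in\GG$ there is $m$ with $[y,{}_mx]=1$. Then $\langle E\rangle$ is a locally nilpotent normal subgroup of $\GG$, and it contains $\langle S\rangle^*$ for each of its finite subsets $S$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{local}
E\cap\GG_W\subseteq F(\GG_W)\quad\text{for every proper subspace }W\text{ of }V.
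\end{equation}
By $(*)$ the group $\GG_W$ has a finite series of internal $A$-invariant normal subgroups whose factors are abelian or of finite exponent. By (U4) these factors are locally nilpotent. Let $x\in E\cap\GG_W$, let $K/K_1$ be one of the factors, and let $y\in K$. In view of Theorem \ref{plotkin} it is enough to find $m$ with $[y,{}_mx]\in K_1$.

Write $y=y_1\cdots y_s$ with homogeneous $y_j\in K$, and choose $m$ so that $[y_j,{}_mx]=1$ for all $j$. If $K/K_1$ is abelian, this $m$ works. Otherwise let $D$ be the subgroup of $K/K_1$ generated by the images of the elements $[y_j,{}_rx]$ with $0\leq r<m$. It is finite by (U4), is normalized by $x$, and contains $yK_1$. For almost all $i$ it corresponds to a subgroup of the same order in a nilpotent section of $G_i$, normalized by the $i$th coordinate of $x$. Hence $[y,{}_{|D|}x]\in K_1$. This proves (\ref{local}).

Next we show that $E$ is balanced. Subspaces of dimension $3$ are proper, so (\ref{local}) applies to them. Given a line or a plane $U$, every homogeneous element lies in $\GG_W$ for some $3$-dimensional $W\geq U$. It follows that $E\cap\GG_\ell$ is the intersection of $\GG_\ell$ with the subgroups $F(\GG_W)$, where $W\geq\ell$ and $\dim W=3$. This gives (E1).

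Let $x\in E$, let $u$ be homogeneous, and choose a plane $\Pi$ with $x,u\in\GG_\Pi$. Put $Y=x^A\cup(x^u)^A$, and let $W\geq\Pi$ have dimension $3$. By (\ref{local}) the finite set $Y$ lies in $F(\GG_W)$. Any finitely many $\GG_W$-conjugates of $\langle Y\rangle^*$ lie in $\langle Y'\rangle^*$ for some finite $Y'\subseteq F(\GG_W)$, and that group is nilpotent by (U3). Hence $\langle Y\rangle^*\leq F(\GG_W)$. As this holds for every such $W$, all homogeneous elements of $\langle Y\rangle^*$ lie in $E$. This gives (E2).

Every finite subset of $\langle E\rangle$ lies in $\langle S\rangle$ for some finite $A$-invariant $S\subseteq E$. So by Lemma \ref{balanced} it remains to prove that $H=\langle S\rangle^*$ is nilpotent for such $S$.

Let $a\in A^{\#}$. By (U2), each element of $C_H(a)$ is a product of homogeneous elements of $C_H(a)$, and these lie in $E$ by Lemma \ref{balanced}. Thus $C_H(a)\leq F(C_\GG(a))$ by (\ref{local}). Applying (U1) to $C_H(a)\times C_H(a)$, we find $n$ such that all the groups $C_H(a)$ are $n$-Engel. Now $H$ is an ultraproduct of $|S|$-generated groups $H_i$. By Theorem A3, applied to a subgroup of order $q^3$ of $A$, almost all $H_i$ are $k$-Engel for one and the same $k$. Therefore they have bounded class, and $H$ is nilpotent.
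\end{proof}

\section{Proof of Theorem A4}

Fix $n$. For a group $H$ let $\varepsilon(H)$ be the subgroup generated by all $[y,{}_nx]$ with $x,y\in H$. Put $\varepsilon^0(H)=H$ and $\varepsilon^{j+1}(H)=\varepsilon(\varepsilon^j(H))$. Then $\varepsilon^h(H)=1$ if and only if $H$ has a normal series of length $h$ with $n$-Engel factors.

\begin{proposition}\label{closure}
Let $h\geq2$, and let $A$ be of order $q^{2h+1}$ and act coprimely on a finite nilpotent group $G$ so that $\varepsilon^h(C_G(a))=1$ for all $a\in A^{\#}$. Let $X$ be an $A$-invariant set of homogeneous elements such that $[y,{}_{n+1}x]=1$ for all $x\in X$ and all homogeneous $y$. Put $N=\langle X^G\rangle$. Then there is an $\{h,n,q\}$-bounded number $d$ such that $N^{(d)}$ has $\{h,n,q\}$-bounded exponent.
\end{proposition}

\begin{proof}
Suppose that this is false for some $h,n,q$. Then for each $i$ there are $G_i$, $X_i$ and $N_i$ as in the statement such that the exponent of $N_i^{(i)}$ does not divide $i!$.

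Take $c$ and $e$ from Theorem \ref{bm}. For a group $D$ define verbal subgroups by $D_0=D$ and $D_{j+1}=\gamma_c(D_j)^e$. If $D=C_{G_i}(a)$, then $D_j\leq\varepsilon^j(D)$, and so $D_h=1$. In particular $(*)$ holds. Form the ultraproduct $\GG$. The equality $D_h=1$ amounts to a set of laws, so it also holds for every section $D$ of $C_\GG(a)$.

Let $E$ be as in Proposition \ref{engel} and put $R=\langle E\rangle$. The ultraproduct of the sets $X_i$ lies in $E$. Since $R$ is locally nilpotent, its elements of finite order form a locally finite subgroup $T$, which is $A$-invariant and normal in $\GG$. We claim that $Q=R/T$ is soluble.

First, $C_Q(a)=C_R(a)T/T$ for each $a\in A^{\#}$. Indeed, let $y\in R$ be fixed by $a$ modulo $T$, and take $B=\langle a\rangle$ in Lemma \ref{pi}. By Proposition \ref{engel} and (U3), the group $\langle y^A\rangle^*$ is nilpotent and lies in $R$. So $\pi_B(y)$ is obtained from $y$ by finitely many applications of $\sigma$ inside $R$. We have $\sigma(y)^q\equiv y^q\pmod T$, and roots are unique in the torsion-free locally nilpotent group $Q$. Hence $\sigma(y)\equiv y\pmod T$, and by iteration $\pi_B(y)\equiv y\pmod T$.

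Let $L$ be the rational Lie algebra attached by the Mal'cev correspondence to the radicable hull of $Q$ (see \cite[Chapter 10]{Khu}; the locally nilpotent case follows from the nilpotent one by taking unions). For $D\leq Q$ let $L(D)$ be the subalgebra attached to the radicable hull of $D$. Then $L(D^e)=L(D)$ and $L(\gamma_c(D))=\gamma_c(L(D))$.

The group $A$ acts on $L$. Every element of the hull has a positive power in $Q$ and roots are unique, so $C_L(a)=L(C_Q(a))$. As $D=C_Q(a)$ is a section of $C_\GG(a)$, we get
$$\rho_h(C_L(a))=L(D_h)=0.$$
Every subspace of $V$ of dimension at most $2h$ is proper. So $L\otimes\mathbb C$ is soluble by Proposition \ref{lie}, and the claim follows. Choose $d$ with $R^{(d)}\leq T$.

Put $Y_{i,0}=X_i^{G_i}$ and $Y_{i,j+1}=\{[y,y']\mid y,y'\in Y_{i,j}\}$. These are $A$-invariant normal subsets of $G_i$, and by induction $N_i^{(j)}=\langle Y_{i,j}\rangle$. The ultraproduct of the $Y_{i,0}$ lies in $R$, because $R$ is normal. Hence the ultraproduct of the $Y_{i,d}$ lies in $R^{(d)}\leq T$. By Lemma \ref{torsion} there is $f$ such that $N_i^{(d)}$ has exponent dividing $f$ for almost all $i$. For $i\geq\max\{d,f\}$ this contradicts the choice of $G_i$.
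\end{proof}

The next lemma reduces our theorems to nilpotent groups. It depends on the classification of finite simple groups.

\begin{lemma}\label{reduction}
Let $A$ be noncyclic and act coprimely on a finite group $G$. Suppose that each $C_G(a)$, $a\in A^{\#}$, has a normal series of length $h$ whose factors are nilpotent or of exponent dividing $n$. Then $G$ has a characteristic series of $\{h,n,|A|\}$-bounded length whose factors are nilpotent or of exponent dividing $n$.
\end{lemma}

\begin{proof}
A finite group of exponent $n$ has $n$-bounded generalized Fitting height \cite{HH,KS15b}. So the generalized Fitting height of $C_G(A)$ is $\{h,n\}$-bounded. By the main theorem of \cite{KS15a}, that of $G$ is bounded in terms of this number and $|A|$. Thus $G$ has a characteristic series of bounded length in which each factor is nilpotent or a direct product of nonabelian simple groups.

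Let $K$ be a factor of the second kind and $S$ a simple direct factor of $K$. If some $a\in A$ moves $S$, then $C_K(a)$ contains a diagonal copy of $S$. Otherwise $A$ acts on $S$. A coprime group of automorphisms of a simple group is cyclic (see \cite{GS}), so some $a\in A^{\#}$ centralizes $S$. In both cases $S$ is a section of some $C_G(a)$. Hence $S$, and therefore $K$, has exponent dividing $n$.
\end{proof}

\begin{proof}[Proof of Theorem A4]
It is enough to find a subnormal series of the required kind. Indeed, if such a series has length $k$, then $k$ applications of the operation $H\mapsto(H')^e$ reduce $G$ to $1$. This yields a characteristic series of length $2k$ with factors of the same kind, as well as a nontrivial law.

Finite Engel groups are nilpotent, so Lemma \ref{reduction} applies. The hypothesis passes to $A$-invariant sections, and we may therefore assume that $G$ is nilpotent. A finite nilpotent group of exponent dividing $n$ satisfies an Engel law depending only on $n$, since its $2$-generated subgroups have bounded order. After enlarging $n$ we may thus assume that $\varepsilon^h(C_G(a))=1$ for all $a\in A^{\#}$. For $h=1$ the result follows from Theorems A3 and \ref{bm}. So let $h\geq2$.

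We construct $A$-invariant normal subgroups $1=N_0\leq N_1\leq\dots\leq N_h$ such that $\overline G=G/N_j$ satisfies
\begin{equation}\label{step}
\varepsilon^{h-j}(\overline G_W)=1\quad\text{whenever }\dim W\leq h-j+1.
\end{equation}
For $j=0$ this holds because $h+1<\dim V$.

Suppose that (\ref{step}) holds for some $j<h$. Let $X$ be the set of all homogeneous elements of the groups $\varepsilon^{h-j-1}(\overline G_W)$ with $\dim W\leq h-j$. Take $x\in X$, belonging to such a group, and take $y\in\overline G_\ell$ for some line $\ell$. Then $x$ lies in $\varepsilon^{h-j-1}(\overline G_{W+\ell})$. By (\ref{step}) this is an $n$-Engel normal subgroup of $\overline G_{W+\ell}$, and $y\in\overline G_{W+\ell}$. Hence $[y,{}_{n+1}x]=1$.

Let $N_{j+1}/N_j$ be the normal closure of $X$ in $\overline G$. By Proposition \ref{closure} it is an extension of a group of bounded exponent by a soluble group of bounded derived length. Each group $\varepsilon^{h-j-1}(\overline G_W)$ is $A$-invariant, and so is generated by its homogeneous elements. Hence $G/N_{j+1}$ satisfies (\ref{step}) with $j+1$ in place of $j$.

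For $j=h$ condition (\ref{step}) says that $(G/N_h)_\ell=1$ for every line $\ell$. Thus $N_h=G$, and the theorem follows.
\end{proof}

\section{Proofs of Theorems B4 and A5}

\begin{proof}[Proof of Theorem B4]
We may assume that $|A|=q^{2h+1}$. Peng and Yang \cite[Theorem 1.1]{PY} proved that every torsion profinite group has finite exponent. So there is $n$ such that each factor of each of the given series is $n$-Engel or has exponent dividing $n$.

Theorem A4 applies to every quotient of $G$ by an open $A$-invariant normal subgroup, with the same $k$ and $e$. Put $K_0=G$, and let $K_{j+1}$ be the closure of $(K_j')^e$. Then $K_k$ has trivial image in all these quotients, so $K_k=1$. Inserting the closures of the $K_j'$ gives the required series. Its factors of finite exponent are locally finite by \cite{Z90,Z91}.
\end{proof}

\begin{proof}[Proof of Theorem A5]
Let $N$ be the normal closure of all the subgroups $\gamma_c(C_G(a))$, $a\in A^{\#}$. The centralizers in $G/N$ are nilpotent of class less than $c$. By Shumyatsky's theorem \cite{Sh01} (see also \cite[Theorem 4.3]{ASS}), $G/N$ is then nilpotent of $\{c,q\}$-bounded class. So we have to bound the exponent of $N$. Note that the centralizers $C_G(a)$ are precisely the subgroups $G_\Pi$ for planes $\Pi$.

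Suppose first that $G$ is nilpotent. If there is no bound, take a sequence $G_i$ for which the exponent of the corresponding subgroup $N_i$ does not divide $i!$. Condition $(*)$ holds, and we form the ultraproduct $\GG$. For each plane $\Pi$ the group $\GG_\Pi$ has an internal normal subgroup of exponent dividing $n$ with nilpotent quotient. By (U4), its elements of finite order therefore form a locally finite normal subgroup $T_\Pi$.

Let $E$ be the set of homogeneous elements of finite order in $\GG$. It clearly satisfies (E1). If $x\in E$ and $u$ is homogeneous, then $x^A\cup(x^u)^A$ lies in some $T_\Pi$ and generates a finite group. So (E2) holds by (U3), and $E$ is balanced.

Let $S\subseteq E$ be finite and $A$-invariant, and put $H=\langle S\rangle^*$. By Lemma \ref{balanced} and (U2) we have $H_\Pi\leq T_\Pi$ for every plane $\Pi$. By (U1) these groups have finite exponent. Hence $H$ has finite exponent by Theorem A1, and $\langle S\rangle$ is finite by (U4). Thus $\langle E\rangle$ is a locally finite normal subgroup of $\GG$.

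Let $Y_i$ be the set of conjugates of those homogeneous elements of $G_i$ whose order divides $n$. Then $N_i\leq\langle Y_i\rangle$, and the ultraproduct of the $Y_i$ lies in $\langle E\rangle$. Now Lemma \ref{torsion} contradicts the choice of the $G_i$. This settles the nilpotent case.

In the general case we use induction on the length of the series given by Lemma \ref{reduction}. Let $F$ be its last nontrivial term. By induction $NF/F$ has bounded exponent, so we may assume that $F$ is nilpotent. By the case already treated, a bounded term of the lower central series of $F$ has bounded exponent. A nilpotent group of class $r$ generated by elements of order dividing $m$ has exponent dividing $m^r$. Consequently, in $F$ and in each $C_G(a)$, a subgroup generated by elements of bounded order has bounded exponent.

Let $y\in F$ be homogeneous, and let $z$ be a homogeneous element of one of the groups $\gamma_c(C_G(a))$. Then $y$ and $z$ lie in a common $G_\Pi$, and $[y,z]\in\langle z,z^y\rangle$ has bounded order. Hence the normal closure $D$ of all such commutators is a subgroup of $F$ of bounded exponent.

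The elements $y$ generate $F$ and the conjugates of the elements $z$ generate $N$, so $N$ centralizes $F/D$. Thus $ND/D$ has central quotient of bounded exponent, and by Theorem \ref{mann} its derived group has bounded exponent. Finally, $N/N'$ has exponent dividing $n$. Hence the exponent of $N$ is bounded, as required.
\end{proof}

\end{document}
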